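\documentclass[11pt,a4paper]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{introassumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Inverse Scattering for Metric Graphs]{A Short Proof of Generic Uniqueness in the\\ Inverse Scattering Problem for Metric Graphs}
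\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kostrykin and Schrader: for rationally independent edge lengths and almost all local boundary conditions, one reflection amplitude determines the interior of a metric graph, and one row or column of the scattering matrix determines the whole graph. Their companion statement, that the boundary conditions are determined up to trivial gauge transformations, fails for some graphs. We prove it for every graph on which it is true and find the exact ambiguity on the others: the boundary conditions may be transposed on any part of the graph that is reached through a single edge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that waves are sent into a finite network along semi-infinite wires and that the returning waves are recorded. Does the record reveal the network? This is a scattering version of Kac's question about the shape of a drum \cite{Kac}, and without further hypotheses the answer is negative \cite{KuSt}, \cite{BSS}, \cite{FLS}. There are, however, several positive results.

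Gutkin and Smilansky \cite{GS} used a trace formula to recover a simple graph with rationally independent edge lengths from its spectrum or its scattering phase. Kurasov and Nowaczyk \cite{KuNo} gave a rigorous treatment of the spectral problem for standard boundary conditions. The recovery of boundary conditions on star graphs is studied in \cite{AKN}. The monograph \cite{Ku} surveys the field.

Kostrykin and Schrader \cite{KS} allow multiple edges and unknown, energy dependent scattering at the vertices. Their main result has two parts, both for rationally independent lengths and almost all local boundary conditions. The first (Theorem~1 of \cite{KS}) says that the scattering matrix determines the metric graph. The second (Theorem~2 of \cite{KS}) says that it determines the boundary conditions up to trivial gauge transformations. We know of no other treatment in this generality.

In the present work we prove the first part in full. The proof in \cite{KS} establishes the absolute convergence of a Fourier series on a torus and computes the high energy asymptotics of its coefficients. It then builds the graph edge by edge, distinguishing four cases at each step. None of this is needed here. The edge lengths are recovered all at once, because a nonnegative matrix with nonnegative inverse is monomial. The vertices are then recovered as classes of paths: two paths from the base point end at the same vertex exactly when together they form a closed walk.

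The second part cannot be proved as stated, because it is false. Transposing all vertex scattering matrices transposes the scattering matrix of the graph \cite[Section~3.2]{KS}. With a single external edge this changes nothing, yet transposition is in general not a gauge transformation. We show that transpositions of this kind, applied to parts of the graph, are the only additional ambiguity. This gives the statement of \cite{KS} on precisely those graphs for which it holds. The main device is to let the edge variables of the scattering matrix tend to $0$ or $\infty$, which isolates the principal minors of a single vertex matrix.

Several ingredients are borrowed. The expansion in walks, its analysis as $\operatorname{Im}\sk\to\infty$, and the removal of one boundary vertex at a time come from \cite{KS}. Reading a graph from a set of lengths goes back to \cite{GS}. The paths in Lemma~\ref{lem:graph} are those familiar from branching greedoids \cite{BZ}. Lemma~\ref{lem:minors} is an easy generic case of results of Hartfiel and Loewy \cite{HL}, \cite{Lo}; see \cite{Vi} for Hermitian matrices and \cite{CGGR} for an analogue of our partial transpositions. We prove all of these ingredients in the form in which we use them. From the theory of metric graphs we take only the standard description of self-adjoint boundary conditions and of the scattering matrix \cite{KS1}.

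The article is organized as follows. Section~\ref{sec:main} fixes the terminology and states the results. Section~\ref{sec:walks} expands the scattering matrix in walks. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~\ref{sec:thm1} and~\ref{sec:thm2}, which are independent of each other.

\section{Main Results}\label{sec:main}

A graph $\cG$ consists of finite sets $V$ of vertices, $\cI$ of internal edges, and $\cE$ of external edges. An internal edge $i$ is an unoriented interval of length $a_i>0$ with two endpoints in $V$. An external edge $e$ is a half-line with one endpoint $\partial(e)\in V$. Multiple edges are allowed. Deleting the external edges leaves the \emph{interior} $\cG_{\mathrm{int}}$. We write $a=(a_i)_{i\in\cI}$. The hypotheses are those of \cite{KS}.

\begin{introassumption}\label{ass:1}
The graph is connected, $\cE\neq\emptyset$, and the two endpoints of each internal edge are distinct (there are no tadpoles).
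\end{introassumption}

\begin{introassumption}\label{ass:2}
The lengths $a_i$ are linearly independent over $\Q$.
\end{introassumption}

For a function $\psi$ on the graph, let $\psi(v)$ and $\psi'(v)$ be the vectors of its boundary values and of its derivatives into the edges at $v$. Both are indexed by the edges incident with $v$. The self-adjoint Laplace operators with local boundary conditions correspond bijectively \cite{KS1} to the elements $U=(U_v)$ of $\sU_\cG=\prod_{v\in V}\sU(\deg v)$, by means of
\begin{equation}\label{eq:bc}
A_v\psi(v)+B_v\psi'(v)=0,\qquad A_v=1-U_v,\quad B_v=-\ii(1+U_v).
\end{equation}
Let $S(\sk)=(S_{ef}(\sk))_{e,f\in\cE}$ be the scattering matrix at energy $\sk^2$, $\sk>0$. Its definition is recalled in Section~\ref{sec:walks}. Objects belonging to a second graph or to second boundary conditions carry a prime.

We call $U$ \emph{generic} if the entries of all the matrices $U_v$, taken together, are algebraically independent over $\Q$. This condition does not involve the lengths, and it holds for Haar almost all $U$ (Lemma~\ref{lem:haar}).

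\begin{introtheorem}\label{thm:1}
Let $(\cG,a)$ and $(\cG',a')$ satisfy Assumptions~\ref{ass:1} and~\ref{ass:2} and carry generic boundary conditions. Let $e\in\cE$ and $e'\in\cE'$.
\begin{itemize}
\item[(i)] If $S_{ee}=S'_{e'e'}$, then there is a length preserving isomorphism $\cG_{\mathrm{int}}\to\cG'_{\mathrm{int}}$ taking $\partial(e)$ to $\partial(e')$.
\item[(ii)] This isomorphism takes $\partial(f)$ to $\partial(f')$ whenever $S_{ef}=S'_{e'f'}$ or $S_{fe}=S'_{f'e'}$. Hence one row or one column of $S$ determines $(\cG,a)$.
\end{itemize}
\end{introtheorem}

This is Theorem~1 of \cite{KS}. Genericity is required on both sides, since a transparent vertex of degree two can be inserted in any edge without affecting $S$.

We now fix the metric graph and consider two operations on $\sU_\cG$. A \emph{trivial gauge transformation} is given by numbers $z_j$ of modulus one, $j\in\cI\cup\cE$, with $z_j=1$ for $j\in\cE$. It replaces each $U_v$ by $D_v^\dagger U_vD_v$, where $D_v$ is the diagonal matrix of the $z_j$ at $v$.

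A set $W\subset V$ is a \emph{dead end} if exactly one edge, internal or external, has precisely one endpoint in $W$. In particular, $V$ is a dead end if $|\cE|=1$. The \emph{reversal} of $W$ replaces $U_v$ by its transpose $U_v^T$ for all $v\in W$.

We write $U\sim U'$ if a finite sequence of trivial gauge transformations and reversals of dead ends carries $U'$ to $U$.

\begin{introtheorem}\label{thm:2}
Let $(\cG,a)$ satisfy Assumptions~\ref{ass:1} and~\ref{ass:2}. Let $U\in\sU_\cG$ be generic and let $U'\in\sU_\cG$ be arbitrary. Then $S=S'$ if and only if $U\sim U'$.
\end{introtheorem}

\begin{introcorollary}\label{cor:3}
Let $(\cG,a)$ satisfy Assumptions~\ref{ass:1} and~\ref{ass:2}.
\begin{itemize}
\item[(i)] If no dead end contains a vertex of degree at least three, then $S$ determines a generic $U$, among all local boundary conditions, up to trivial gauge transformations.
\item[(ii)] Otherwise this fails for every generic $U$. Moreover, the map $U\mapsto S$ is not injective up to trivial gauge transformations on any set of full Haar measure.
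\end{itemize}
\end{introcorollary}

Thus Theorem~2 of \cite{KS} holds exactly in case (i). A simple counterexample to it is the star with one external and two internal edges.

\section{Scattering Matrices and Walks on Graphs}\label{sec:walks}

It is convenient to use the variable $w=-\ii\sk$. On an edge $j$ at $v$, a solution of $-\psi''=\sk^2\psi$ has the form $\alpha_{v,j}\e^{-\ii\sk x}+\beta_{v,j}\e^{\ii\sk x}$, where $x$ is the distance from $v$ along $j$. Condition \eqref{eq:bc} says that $\beta_v=\sigma_v(w)\alpha_v$, where
\begin{equation}\label{eq:sigma}
\sigma_v(w)=(wB_v-A_v)^{-1}(wB_v+A_v),\qquad \sigma_v(-\ii)=U_v.
\end{equation}
On the eigenspace of $U_v$ for an eigenvalue $u$, the matrix $\sigma_v(w)$ acts as $-1$ if $u=-1$. Otherwise it acts as $(w+h)/(w-h)$ with the real number $h=\ii(1-u)/(1+u)$. Consequently, for arbitrary $U$,
\begin{equation}\label{eq:props}
\text{$\sigma_v$ is rational, its poles are real, and $\sigma_v(\infty)$ exists and is unitary.}
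\end{equation}

Put $\Sigma=\bigoplus_v\sigma_v$. This matrix is indexed by the ends of the edges. For $t=(t_i)_{i\in\cI}$, let $T(t)$ exchange the two ends of each internal edge $i$ with a factor $t_i$, and annihilate the ends of the external edges. Let $\Pi$ be the restriction to the external edges. Propagation along the internal edges gives $\alpha=T(t)\beta+\Pi^\dagger\Pi\alpha$ with $t_i=\e^{-wa_i}$. The scattering matrix is the map $\Pi\alpha\mapsto\Pi\beta$, so
\begin{equation}\label{eq:F}
S(\sk)=F\bigl(w,(\e^{-wa_i})_{i\in\cI}\bigr),\qquad F(w,t)=\Pi\bigl(1-\Sigma(w)T(t)\bigr)^{-1}\Sigma(w)\Pi^\dagger .
\end{equation}
The function $F$ is rational and does not depend on $a$. The determinant of the matrix inverted in \eqref{eq:F} tends to $1$ as $w\to+\infty$, $t_i=\e^{-wa_i}$. Hence \eqref{eq:F} is valid outside a discrete set of $\sk>0$ and continues $S$ meromorphically.

A \emph{walk} from $f\in\cE$ to $e\in\cE$ is a sequence
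\[
f=j_0,\ v_0,\ j_1,\ v_1,\ \dots,\ j_N,\ v_N,\ j_{N+1}=e,\qquad N\geq0,
\]
in which $v_0=\partial(f)$, $v_N=\partial(e)$, and the internal edge $j_m$ joins $v_{m-1}$ to $v_m$ for $1\le m\le N$. Backtracking is allowed. The \emph{score} $n=(n_i)_{i\in\cI}$ of the walk counts the traversals of each internal edge. Its \emph{length} is $\langle n,a\rangle$, and its \emph{weight} is $\prod_{m=0}^N[\sigma_{v_m}(w)]_{j_{m+1}j_m}$. Expanding \eqref{eq:F} in a geometric series gives
\begin{equation}\label{eq:series}
F_{ef}(w,t)=\sum_n c^n_{ef}(w)\,t^n,
\end{equation}
where $c^n_{ef}$ is the sum of the weights of the finitely many walks from $f$ to $e$ with score $n$.

\begin{lemma}\label{lem:unique}
Under Assumption~\ref{ass:2}, the function $S_{ef}$ determines, without knowledge of the graph, the pairs $(\langle n,a\rangle,c^n_{ef})$ with $c^n_{ef}\not\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{eq:props}, the entries of $\Sigma(w)$ are bounded by some $M$ for large real $w$. The number of walks grows at most exponentially in $N$, and their length is at least $N\min_i a_i$. So the sum of $M^{N+1}\e^{-w_0\langle n,a\rangle}$ over all walks converges for some $w_0$. Therefore $S_{ef}=\sum_nc^n_{ef}(w)\e^{-w\langle n,a\rangle}$ for large real $w$, and the terms with $\langle n,a\rangle\geq\ell$ add up to $O(\e^{-w\ell})$. The exponents are distinct, and only finitely many lie below any given bound.

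Suppose that two such expansions, possibly from different graphs, have the same sum but are different. Take the least exponent at which their coefficients differ. The difference of these coefficients is a nonzero rational function which decays exponentially as $w\to+\infty$. This is impossible.
\end{proof}

Let $\cL_{ef}$ be the set of lengths of the walks from $f$ to $e$. Clearly $\cL_{ef}=\cL_{fe}$.

\begin{corollary}\label{cor:lengths}
If Assumption~\ref{ass:2} holds and $U$ is generic, then $S_{ef}$ determines $\cL_{ef}$.
\end{corollary}

\begin{proof}
If there is a walk with score $n$, then $c^n_{ef}(-\ii)$ is a nonempty sum of monomials in the entries of $U$, each with coefficient $+1$. It is therefore nonzero, and Lemma~\ref{lem:unique} applies.
\end{proof}

\begin{lemma}\label{lem:haar}
Haar almost every $U\in\sU_\cG$ is generic.
\end{lemma}

\begin{proof}
Let $p\neq0$ be a polynomial in the entries. The entire function $X\mapsto p(\e^{\ii X})$ of a complex block diagonal matrix $X$ is not identically zero. Hence it does not vanish on all Hermitian $X$. So $p$ is a nonzero real analytic function on the connected manifold $\sU_\cG$, and its zero set has measure zero. There are only countably many $p$ with rational coefficients.
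\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold. Put $o=\partial(e)$, and let $\cN$ be the set of scores of the walks from $e$ to $e$. Call an integer vector $n$ \emph{even} if, at every vertex, the sum of $n_i$ over the incident internal edges is even. All elements of $\cN$ are even. Since there are no tadpoles, a standard basis vector is not even.

\begin{lemma}\label{lem:lengths}
If $\cL_{ee}=\cL'_{e'e'}$, then there is a bijection $\cI\to\cI'$ which preserves the lengths.
\end{lemma}

\begin{proof}
Let $i\in\cI$. Some walk from $e$ to $e$, of length $\ell$ say, traverses $i$. Going back and forth along $i$ shows that $\ell+2Na_i\in\cL_{ee}=\cL'_{e'e'}$ for all $N\geq0$. Write
\[
\ell=\langle n,a'\rangle,\qquad \ell+2a_i=\langle n+m,a'\rangle\qquad\text{with}\quad n,\ n+m\in\cN'.
\]
By rational independence, $n+Nm\in\cN'$ for all $N\geq0$. Hence $m$ is nonnegative and even, and $2a_i=\langle m,a'\rangle$.

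Thus $2a=Ma'$, and by symmetry $2a'=M'a$, where $M$ and $M'$ are nonnegative integer matrices with even rows. Rational independence gives $MM'=4$ and $M'M=4$. So $M$ maps the nonnegative orthant bijectively onto the nonnegative orthant, and therefore maps coordinate rays to coordinate rays. In other words, there is a bijection $i\mapsto i'$ such that $2a_i=\mu a'_{i'}$ and $2a'_{i'}=\mu'a_i$ with positive integers $\mu,\mu'$ depending on $i$. We have $\mu\mu'=4$, and neither factor is $1$ because the rows are even. Hence $a_i=a'_{i'}$.
\end{proof}

By a \emph{path} we mean a path in $\cG_{\mathrm{int}}$ that starts at $o$ and has no repeated vertex. We identify it with its set of edges $P$, and write $\one_P$ for the indicator vector and $v(P)$ for the final vertex. In particular, $v(\emptyset)=o$.

\begin{lemma}\label{lem:graph}
The set $\cN$ determines $\cG_{\mathrm{int}}$ and $o$, up to an isomorphism fixing every edge.
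\end{lemma}

\begin{proof}
Fix $i\in\cI$ and consider those supports of elements of $\cN$ which contain $i$. The minimal ones are exactly the paths with last edge $i$. Indeed, such a path $P$ is the support of $2\cdot\one_P\in\cN$, and it contains no other such path. Conversely, the support of a walk through $i$ contains such a path: follow the walk until it first reaches an endpoint of $i$, erase loops, and append $i$. So $\cN$ determines all paths together with their last edges.

Next, for paths $P$ and $Q$,
\[
v(P)=v(Q)\quad\Longleftrightarrow\quad\one_P+\one_Q\in\cN .
\]
If $v(P)=v(Q)$, walk out along $P$ and back along $Q$. If $v(P)\neq v(Q)$, then $\one_P+\one_Q$ is not even.

Every vertex is the end of a path. So $V$ is the set of classes of paths under this relation, and $o$ is the class of $\emptyset$. The edge $i$ joins the classes of $P$ and $P\setminus\{i\}$, where $P$ is any path with last edge $i$.
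\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(i) Corollary~\ref{cor:lengths} gives $\cL_{ee}=\cL'_{e'e'}$. By Lemma~\ref{lem:lengths} we may identify $\cI$ with $\cI'$ so that $a=a'$. Then $\cN=\cN'$ by rational independence, and Lemma~\ref{lem:graph} provides the isomorphism.

(ii) Corollary~\ref{cor:lengths} gives $\cL_{ef}=\cL'_{e'f'}$. The least element of $\cL_{ef}$ is the length of a shortest path $P$ with $v(P)=\partial(f)$. By rational independence this length determines $P$, and hence $\partial(f)$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

The ``if'' part holds for all boundary conditions.

\begin{lemma}\label{lem:invariance}
If $U\sim U'$, then $F=F'$.
\end{lemma}

\begin{proof}
Conjugating or transposing $U_v$ has the same effect on $\sigma_v$. Under a trivial gauge transformation, the factors $z_j$ cancel in the weight of every walk. Now let $W$ be a dead end. Each maximal stay of a walk in $W$ begins and ends with the same edge. Running through all these stays backwards is a score preserving involution on the walks from $f$ to $e$. Its effect on the weights is that of the reversal of $W$. The claim follows from \eqref{eq:series}.
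\end{proof}

For the converse we need two algebraic facts. If $B_v$ is invertible, we may replace $(A_v,B_v)$ in \eqref{eq:sigma} by $(H_v,1)$, where $H_v=B_v^{-1}A_v$ is Hermitian. Then
\begin{equation}\label{eq:H}
\sigma_v(w)=2w(w-H_v)^{-1}-1,\qquad\sigma_v(\infty)=1.
\end{equation}
For generic $U$ this applies at every vertex. The entries of all the $H_v$ generate the same field over $\Q(\ii)$ as those of the $U_v$, so they too are algebraically independent.

\begin{lemma}\label{lem:coprime}
Let $U$ be generic. Consider the minors of the matrices $w-H_vZ$, where $v\in V$ and $Z$ is diagonal with entries $\pm1$. Two such minors have no common zero $w\in\C$, unless they are proportional as polynomials in $w$ and the entries of the $H_v$.
\end{lemma}

\begin{proof}
The determinant of a matrix of indeterminates is irreducible. Each of our minors arises from one by the invertible substitution $H_{ij}\mapsto w\delta_{ij}-H_{ij}Z_{jj}$, so it is irreducible in $\Q[w,H]$. By Gauss's lemma, two nonproportional minors are coprime as polynomials in $w$ over the field $\Q(H)\subset\C$. They remain coprime over $\C$.
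\end{proof}

\begin{lemma}\label{lem:minors}
Let $H$ and $H'$ be Hermitian $d\times d$ matrices with the same principal minors, and let the entries of $H$ be algebraically independent. Then there is a diagonal unitary matrix $D$ such that either $H'=D^\dagger HD$, or $d\geq3$ and $H'=D^\dagger H^TD$.
\end{lemma}

\begin{proof}
The minors of orders one and two give $H'_{ii}=H_{ii}$ and $|H'_{ij}|=|H_{ij}|$. After conjugating $H'$ by a diagonal unitary matrix we have $H'_{1j}=H_{1j}$ for all $j$. This settles $d\le2$.

The minors of order three show that $H'_{ij}H'_{jl}H'_{li}$ equals $H_{ij}H_{jl}H_{li}$ or its conjugate. Taking $l=1$, we obtain for distinct $i,j>1$
\[
H'_{ij}/H_{ij}\in\{1,\rho_{ij}\},\qquad\rho_{ij}=\frac{H_{1j}H_{ji}H_{i1}}{H_{1i}H_{ij}H_{j1}}.
\]
Taking distinct $i,j,l>1$, we find that the product of the three ratios for $ij$, $jl$, $li$ is $1$ or $\rho_{ij}\rho_{jl}\rho_{li}$. By algebraic independence, the eight subproducts of $\rho_{ij}\rho_{jl}\rho_{li}$ are distinct. Hence the same alternative occurs on all three sides of every triangle, and therefore for all pairs $i,j>1$. The first alternative gives $H'=H$. The second gives $H'=D^\dagger H^TD$ with $D_{jj}=H_{1j}/H_{j1}$.
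\end{proof}

By Lemma~\ref{lem:unique}, $S=S'$ implies $F=F'$. Theorem~\ref{thm:2} thus follows from Lemma~\ref{lem:invariance} and the next statement, in which no lengths appear.

\begin{proposition}\label{prop:main}
Let $\cG$ satisfy Assumption~\ref{ass:1}, let $U$ be generic, and let $F=F'$. Then $U\sim U'$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. If $|V|=1$, then $F(-\ii)=U$ and there is nothing to prove. Otherwise fix $e\in\cE$, and put $v=\partial(e)$, $d=\deg v$, $\sigma=\sigma_v$, $H=H_v$. Let $\cE_v$ and $\cJ$ be the sets of external and of internal edges at $v$.

Delete $v$ and $\cE_v$, and regard each $j\in\cJ$ as an external edge at its other endpoint. Let $R$ be the function \eqref{eq:F} of the resulting, possibly disconnected, graph. It does not involve the variables $t_j$, $j\in\cJ$. Cutting the walks at their visits to $v$ gives
\begin{equation}\label{eq:cut}
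F_{\cE_v\cE_v}=\sigma_{\cE_v\cE_v}+\sigma_{\cE_v\cJ}\,(1-X\sigma_{\cJ\cJ})^{-1}X\,\sigma_{\cJ\cE_v},\qquad X=(t_iR_{ij}t_j)_{i,j\in\cJ},
\end{equation}
where subscripts denote submatrices. The same formula holds with primes.

\smallskip
\emph{Step 1: $B'_v$ is invertible, and $H'=H'_v$ has the same principal minors as $H$.}
Set $t_i=0$ for $i\notin\cJ$. Then $R_{\cJ\cJ}$ becomes the principal submatrix $r$ of $\Sigma$ belonging to the far ends of the edges in $\cJ$. For $j\in\cJ$, the coefficient of $t_j^2$ in $F_{ee}$ is $\sigma_{ej}r_{jj}\sigma_{je}\not\equiv0$, and that of $t_j^4$ is $\sigma_{jj}r_{jj}$ times as large. Hence $\sigma'_{jj}r'_{jj}=\sigma_{jj}r_{jj}$, and this tends to $1$ as $w\to\infty$. Since $\Sigma'(\infty)$ is unitary, $\sigma'_{\cJ\cJ}(\infty)$ and $r'(\infty)$ must be diagonal with entries of modulus one. So all principal submatrices of $\sigma'_{\cJ\cJ}$ and $r'$ are invertible for large $w$, as are those of $\sigma_{\cJ\cJ}$ and $r$.

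Let $\cA\subset\cJ$. Put $t_j=s$ for $j\in\cA$ and $t_j=0$ otherwise, and let $s\to\infty$. Then \eqref{eq:cut} tends to the Schur complement
\[
\sigma_{\cE_v\cE_v}-\sigma_{\cE_v\cA}\,(\sigma_{\cA\cA})^{-1}\sigma_{\cA\cE_v},
\]
which is therefore the same for $\sigma$ and $\sigma'$. Its principal minor on $\cC\subset\cE_v$ is the quotient of the principal minors of $\sigma$ on $\cA\cup\cC$ and on $\cA$.

For a set $\cM$ of edges at $v$, let $Z_\cM$ be the diagonal matrix equal to $-1$ on $\cM$ and to $1$ elsewhere. Put
\[
p_\cM(w)=\det(w-HZ_\cM),\qquad p'_\cM(w)=\det(wB'_v-A'_vZ_\cM).
\]
By \eqref{eq:sigma}, the columns of $(wB'_v-A'_v)^{-1}(wB'_v-A'_vZ_\cM)$ are those of $\sigma'$ on $\cM$ and those of the identity elsewhere. Hence $\det\sigma'_{\cM\cM}=p'_\cM/p'_\emptyset$, and likewise without primes. We conclude that
\begin{equation}\label{eq:ratio}
p'_{\cA\cup\cC}/p'_\cA=p_{\cA\cup\cC}/p_\cA\qquad\text{for all }\cA\subset\cJ,\ \cC\subset\cE_v.
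\end{equation}
For $\cC=\{e\}$, the right side is a quotient of distinct monic polynomials of degree $d$, which are coprime by Lemma~\ref{lem:coprime}. So $p_\cA$ divides $p'_\cA\not\equiv0$. But $p'_\cA$ has degree at most $d$, and its coefficient of $w^d$ is $\det B'_v$. Thus $B'_v$ is invertible. After replacing $(A'_v,B'_v)$ by $(H',1)$ we have $p'_\cA=p_\cA$, and then \eqref{eq:ratio} gives $p'_\cM=p_\cM$ for every $\cM$.

Finally, $\det(w-HZ)$ is affine in each diagonal entry of $Z$, so it is determined by its values at the matrices $Z_\cM$. Its coefficients are, up to signs and powers of $w$, the principal minors of $H$. This completes Step~1.

\smallskip
\emph{Step 2: we may assume that $\sigma'=\sigma$.}
By Lemma~\ref{lem:minors}, either $\sigma'=D^\dagger\sigma D$, or $d\geq3$ and $\sigma'=D^\dagger\sigma^TD$. If $|\cE|=1$, the reversal of the dead end $V$, applied to $U'$, turns the second case into the first.

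If $|\cE|\geq2$, the second case cannot occur. To see this, take $f\in\cE\setminus\{e\}$ and a path $P$ from $\partial(f)$ to $v$ without repeated vertices. Let $j$ be its last edge, with $j=f$ if $P$ is empty. Exactly one walk from $f$ to $e$ has score $\one_P$. Its weight is $\sigma_{ej}\,g$, where $g$ is a product of off-diagonal entries of matrices $\sigma_u$ with $u\neq v$. In the second case we would have
\begin{equation}\label{eq:zero}
\sigma_{ej}\,g=\sigma'_{ej}\,g'=c\,\sigma_{je}\,g'
\end{equation}
with a constant $c$. By \eqref{eq:H}, an off-diagonal entry of $\sigma_u$ is $\pm2w$ times a minor of $w-H_u$, divided by $\det(w-H_u)$. The minor $q$ which occurs in $\sigma_{je}$ has degree $d-2\geq1$, so it has a zero $w_0$. By Lemma~\ref{lem:coprime}, none of the other minors in $\sigma_{je}$, $\sigma_{ej}$ and $g$ vanishes at $w_0$. The minor which occurs in $\sigma_{ej}$ is $\overline{q(\overline{w})}$, so $w_0$ is not real. By \eqref{eq:props}, $g'$ has no pole at $w_0$. Thus the right side of \eqref{eq:zero} vanishes at $w_0$ and the left side does not, a contradiction.

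So we may assume $\sigma'=D^\dagger\sigma D$, where $D_{ee}=1$. Setting $t=0$ gives $\sigma'_{ef}=\sigma_{ef}\not\equiv0$ for $f\in\cE_v$, and hence $D_{ff}=1$. A trivial gauge transformation of $U'$ now removes $D$.

\smallskip
\emph{Step 3: $R'=R$.}
Expand $F$ in the variables $t_j$, $j\in\cJ$, only. Let $i,j\in\cJ$ be distinct, and let $f,f_1\in\cE\setminus\cE_v$. Cutting the walks at $v$ again, we find these coefficients:
\[
\begin{array}{lll}
\text{entry}&\text{monomial}&\text{coefficient}\\[2pt]
F_{ff_1}&1&R_{ff_1}\\
F_{ef}&t_i&\sigma_{ei}R_{if}\\
F_{fe}&t_i&R_{fi}\sigma_{ie}\\
F_{ee}&t_i^2&\sigma_{ei}R_{ii}\sigma_{ie}\\
F_{ee}&t_it_j&b=\sigma_{ei}\sigma_{je}R_{ij}+\sigma_{ej}\sigma_{ie}R_{ji}\\
F_{ee}&t_i^3t_j&\sigma_{ii}R_{ii}\,b+\sigma_{ei}R_{ii}\sigma_{ie}\,(\sigma_{ji}R_{ij}+\sigma_{ij}R_{ji}).
\end{array}
\]
By genericity, neither the entries of $\sigma$ nor $R_{ii}$ vanish identically. Given $F$ and $\sigma$, the first four lines therefore determine $R_{ff_1}$, $R_{if}$, $R_{fi}$ and $R_{ii}$. The last two yield a linear system for $R_{ij}$ and $R_{ji}$ with determinant
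\[
\sigma_{ei}\sigma_{ij}\sigma_{je}-\sigma_{ej}\sigma_{ji}\sigma_{ie},
\]
which is nonzero at $w=-\ii$, again by genericity. Since $F'=F$ and $\sigma'=\sigma$, we obtain $R'=R$.

\smallskip
Each component of the graph with $v$ deleted satisfies Assumption~\ref{ass:1}, and $U$ is generic on it. By induction, $U\sim U'$ on each component. The trivial gauge transformations and dead ends of a component are also trivial gauge transformations and dead ends of $\cG$, and the corresponding operations leave $U'_v=U_v$ unchanged. Hence $U\sim U'$ on $\cG$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
(i) A dead end $W$ is connected, since some edge leaves each of its components. If all its vertices have degree at most two, it is a chain ending in a vertex of degree one. The off-diagonal entries of a unitary $2\times2$ matrix have equal modulus. So transposing it amounts to conjugating it by a diagonal unitary matrix, and only the ratio of the two diagonal entries is prescribed. Put $z_j=1$ on all edges not inside $W$, and choose the remaining $z_j$ successively along the chain. This realizes the reversal of $W$, on any given boundary conditions, by a trivial gauge transformation. Now apply Theorem~\ref{thm:2}.

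(ii) Let $i,j,l$ be distinct edges at a vertex $v$ of a dead end $W$. The product $[U_v]_{ij}[U_v]_{jl}[U_v]_{li}$ is gauge invariant. The reversal of $W$ changes it to $[U_v]_{ji}[U_v]_{lj}[U_v]_{il}$, which is a different number if $U$ is generic. By Lemma~\ref{lem:invariance}, the reversal does not change $S$. It also preserves Haar measure, so every set of full measure contains some generic $U$ together with its reversal.
\end{proof}

\end{document}
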